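# Core-Hole Refilling in Large One-Dimensional Trapped Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of a hole in a harmonically trapped one-dimensional Fermi sea after a contact interaction with a heavy mobile impurity is switched on. Simulations with five fermions found core holes to be more robust than bulk or edge holes. We prove that, at any fixed coupling, the many-body state converges in norm with growing particle number to the solution of a two-body equation for the impurity and a hole of negative mass. In this limit the core hole is protected by a factor that is Gaussian in the impurity displacement, but its refilling does not vanish. Bulk and edge holes instead stay empty up to times that grow as a power of the particle number. The few-body order of stability is therefore reversed in every sufficiently large system. We also derive the exact $t^{3/2}$ onset of refilling and, for an impurity trap stiffer than the bath trap, a closed refilling law for high orbitals.

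## I. Introduction

How a Fermi sea responds to a sudden local perturbation is a basic question of many-body dynamics, going back to the x-ray-edge problem [1,2]. Ultracold atoms allow this response to be followed in real time. For static impurities, theory describes both the orthogonality catastrophe and the contribution of holes at the bottom of the band [3–5].

Becker, Koutentakis and Schmelcher [6] recently proposed to prepare a hole in a chosen trap orbital and to let a mobile impurity refill it. From simulations with five fermions they concluded that core holes resist refilling substantially better than bulk or edge holes. They left the crossover to larger systems open.

Two other lines of work are close to this problem. Impurity–hole pairs have been studied in homogeneous gases with variational states [7,8]. On the rigorous side, Jeblick, Mitrouskas, Petrat and Pickl proved that an impurity decouples from a dense homogeneous Fermi sea, up to a mean-field and a second-order energy shift [9]; see also [10]. Their theorem concerns a smooth interaction and a sea without a hole.

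Here we solve the large-particle-number limit of the model of Ref. [6], keeping the trap, the contact interaction and the impurity recoil. The sea decouples, as in Ref. [9], but a core hole remains coupled to the impurity to all orders. This quantifies the robustness of the core hole and shows that its advantage over bulk and edge holes is a finite-size effect.

Section II introduces the model, Sec. III presents the results, and Sec. IV discusses their scope. Appendices A–D contain the proofs.

## II. Setup, Methodology and Observables

### A. Quench protocol and initial state

We use the oscillator units of the bath. The impurity has mass $M>1$, trap frequency $\Omega>0$ and trap center $x_s$. The one-body Hamiltonians

$$
H_x=\tfrac12(p_x^2+x^2-1),\qquad H_I=\frac{P^2}{2M}+\frac{M\Omega^2}{2}(X-x_s)^2-\frac\Omega2
$$

have real eigenfunctions $\varphi_n$ and $\chi_j$, with energies $n$ and $\Omega j$. For $N$ fermions the postquench Hamiltonian, defined as a quadratic form, is

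$$
H=\sum_{i=1}^NH_{x_i}+H_I+g\sum_{i=1}^N\delta(x_i-X).
$$

The coupling $g\ne0$ may have either sign and any size. The parameters $g,M,\Omega,x_s$ stay fixed as $N$ grows.

Let $K=N+1$, and let $|F\rangle$ be the sea with the lowest $K$ orbitals filled. The initial state is

$$
\Psi_h(0)=c_h|F\rangle\otimes\chi_0,\qquad 0\le h\le N .
$$

For $h<N$ this is, up to a sign, the particle–hole state of Ref. [6]. The core hole has $h=0$, a bulk hole has $h\propto N$, and the edge hole has $h=N-1$.

### B. The hole–impurity description

A two-body wave function $\xi(x,X)=\sum_m\varphi_m(x)\xi_m(X)$ defines the many-body state

$$
J\xi=\sum_{m<K}c_m|F\rangle\otimes\xi_m .
$$

In particular $\Psi_h(0)=Je_h$, where $e_h=\varphi_h\otimes\chi_0$. We compare $H$ with

$$
L=L_0-g\,\delta(x-X),\qquad L_0=H_I-H_x. \tag{1}
$$

The hole has mass $-1$, and the reduced mass is $-\mu$, with $\mu=M/(M-1)$. The operator $L$ is unbounded in both directions. Appendix A constructs it as a self-adjoint operator.

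### C. Dynamical observables

With $\Pi_h=|\varphi_h\rangle\langle\varphi_h|\otimes1$, the occupation of the emptied orbital and its two-body counterpart are

$$
n_h(t)=\langle\Psi_h(t)|c_h^\dagger c_h|\Psi_h(t)\rangle,\qquad n_h^\infty(t)=\|(1-\Pi_h)e^{-iLt}e_h\|^2 .
$$

We also need the initial density overlap $w_h=\int\varphi_h^2\chi_0^2\,dX$. For the core hole,

$$
w_0=\sqrt{\frac{M\Omega}{\pi(1+M\Omega)}}\,\exp\Big(-\frac{M\Omega\,x_s^2}{1+M\Omega}\Big). \tag{2}
$$

## III. Results

### A. Large Fermi seas: two-body dynamics and frozen holes

**Theorem 1.** (a) There are real numbers $E_N$ such that, for every $t_0>0$,

$$
\lim_{N\to\infty}\ \max_{h\le N}\ \sup_{0\le t\le t_0}\big\|e^{iE_Nt}\Psi_h(t)-Je^{-iLt}e_h\big\|=0. \tag{3}
$$

In particular, $n_h\to n_h^\infty$ uniformly on $[0,t_0]$ for each fixed $h$.

(b) There is $C=C(g,M,\Omega,x_s)$ such that, for all $N\ge2$, $h\le N$ and $t\ge0$,

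$$
n_h(t)\le C(1+t)^2\Big[\frac1{h+1}+\frac{\ln N}{N^{1/8}}\Big]. \tag{4}
$$

If $h\ge\alpha N$ with fixed $\alpha>0$, the bracket can be replaced by $C_\alpha N^{-1/4}\ln^2N$.

Since Eq. (3) holds in norm, it also determines the limiting density matrix of the impurity, including its density and Schmidt weights. The probability of finding any fermion above orbital $N$ tends to zero. Thus there is no Auger-type emission in the limit, and the energy released by refilling goes to the impurity.

### B. Core holes: Gaussian protection and onset of refilling

**Theorem 2.** There is $C=C(M,\Omega)$ such that, for all $g,x_s,h$ and $t\ge0$,

$$
n_h^\infty(t)\le C g^2w_h\,t^{3/2}\sqrt{1+(1+g^2)t}. \tag{5}
$$

At fixed parameters and as $t\to0$,

$$
n_h^\infty(t)=\frac43\sqrt{\frac\mu\pi}\;g^2w_h\,t^{3/2}\,[1+o(1)]. \tag{6}
$$

By Eqs. (2) and (5), a core hole far from the impurity survives at least up to times of order $\exp[M\Omega x_s^2/(2+2M\Omega)]$. This holds at any fixed coupling and is a quantitative form of the robustness seen in Ref. [6]. Equation (6) shows that the factor $w_h$ in the bound is optimal.

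For the reference parameters $M=5$, $\Omega=1/2$ of Ref. [6], Gaussian integration gives $w_0:w_2:w_4\approx1:8.1:6.1$ at $x_s=2$ and $1:0.71:0.50$ at $x_s=1$. This agrees qualitatively with the weak refilling reported there for $h=0$ at $x_s=2$ and for $h=4$ at $x_s=1$.

### C. High orbitals: a closed refilling law

**Theorem 3.** Assume $M\Omega^2>1$, as for the reference parameters. Fix $t$, put $s=t/\pi$, and let $\{s\}$ be its fractional part. As $h\to\infty$,

$$
n_h^\infty(t)=\frac{g^2}{2h}\Big[\{s\}(1-\{s\})+\sum_{\substack{l\in\mathbb Z\\ l(1+\Omega)\in2\mathbb Z}}\gamma_l\,(s-|l|)_++o(1)\Big]. \tag{7}
$$

Here $\gamma_l=1$ for even $l$, while for odd $l$

$$
\gamma_l=e^{-4M\Omega x_s^2/(M-1)^2}\cos\big(4\mu x_s\sqrt{2h+1}\big).
$$

The first term comes from transmission of the hole through the impurity, and the sum from reflection. For irrational $\Omega$ the sum equals $s$, so the leading refilling is independent of the mass, frequency and displacement of the impurity. For rational $\Omega$, successive reflections interfere. At $\Omega=1/2$ this starts at $t=4\pi$ and turns linear growth into quadratic growth. Equation (7) also shows that the term $1/(h+1)$ in Eq. (4) is optimal.

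### D. Core, bulk and edge holes: reversal of the stability order

**Corollary.** For every $g\neq0$, $M>1$, $\Omega>0$, $x_s$ and $t_0>0$, and every sequence $h_N\le N$ with $h_N\to\infty$,

$$
\frac{\int_0^{t_0}n_{h_N}(t)\,dt}{\int_0^{t_0}n_0(t)\,dt}\longrightarrow0 .
$$

For bulk and edge holes the ratio is $O(N^{-1/4}\ln^2N)$, and $n_{h_N}(t)\to0$ whenever $t=o(N^{1/8}/\ln N)$.

*Proof.* The denominator converges by Theorem 1(a), and its limit is positive by Eq. (6). The rest follows from Theorem 1(b). ∎

Physically, a hole in orbital $h$ passes the impurity with speed about $\sqrt{2h}$ and scatters with amplitude about $g/\sqrt{2h}$. Bulk and edge holes become faster as the sea grows, whereas the core hole stays slow.

## IV. Summary and Outlook

We have shown that the core-hole quench reduces to the two-body problem (1) in a large trapped Fermi gas. The protection of the core hole is geometric and saturates with $N$. The protection of bulk and edge holes is kinematic and grows without bound.

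We have not evaluated the constants, so the theorems neither contradict the five-particle data of Ref. [6] nor locate the crossover. The powers of $N$ are not claimed to be optimal. Theorems 2 and 3 take $N\to\infty$ first.

A natural next step is the analogue of Eq. (7) at fixed $h/N$. Reflection sends the hole to orbitals near $h(M+1)^2/(M-1)^2$, which suggests that this channel closes for $h/N>(M-1)^2/(M+1)^2$. We have not proved this. Finite temperature and couplings comparable to the Fermi velocity also remain open.

## Appendix A: Oscillator and contact estimates

We write $k_n=\sqrt{2n+1}$ and $\langle X\rangle=\sqrt{1+X^2}$. Constants in $\lesssim$ may depend on $g,M,\Omega,x_s$, but not on $N$ or on orbital indices.

### 1. Hermite functions

We use the standard bounds $|\varphi_n|\lesssim1$ on $\mathbb R$ and $\varphi_n(X)^2\lesssim1/k_n$ for $X^2\le n$ [11]. They imply

$$
\varphi_n(X)^2\lesssim\langle X\rangle/k_n\quad\text{for all }X. \tag{A1}
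$$

Define $\mathsf a_n=(\pi k_n/2)^{1/2}i^ne^{-ik_nX}(\varphi_n-i\varphi_n'/k_n)$. Stirling's formula gives $\mathsf a_n(0)=1+O(k_n^{-2})$, and the eigenvalue equation gives $|\mathsf a_n'|=(\pi/2k_n)^{1/2}X^2|\varphi_n|$. Integrating, with Cauchy–Schwarz when $X^2>n$, we obtain

$$
\varphi_n=\frac{i^{-n}e^{ik_nX}\mathsf a_n+\text{c.c.}}{\sqrt{2\pi k_n}},\qquad|\mathsf a_n-1|+|\mathsf a_n'|\lesssim\frac{\langle X\rangle^3}{k_n}. \tag{A2}
$$

By scaling, $\chi_j$ has the same representation about $x_s$, with wave number $\kappa_j=\sqrt{M\Omega(2j+1)}$ and prefactor $(M\Omega/2\pi\kappa_j)^{1/2}$.

### 2. The contact operator

Let $\tau\xi(X)=\xi(X,X)$, so that $\delta(x-X)=\tau^*\tau$. The following is a smoothing estimate in the sense of Kato [12].

**Lemma 1.** For every interval $I$ of length $|I|\ge1$,

$$
\|\tau\,1_I(H_I\pm H_x)\|^2\le C(M,\Omega)|I|^{1/2},\qquad\sup_X\sum_{n\in I}\varphi_n(X)^2\le C|I|^{1/2}.
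$$

*Proof.* By Mehler's formula, the kernel of $\tau e^{-it(H_I\pm H_x)}\tau^*$ is

$$
\frac1{2\pi}\Big|\frac{M\Omega}{\sin\Omega t\,\sin t}\Big|^{1/2}e^{i\beta(X-X')^2/2},\qquad\beta=\frac{M\Omega}{\sin\Omega t}\pm\frac1{\sin t}, \tag{A3}
$$

up to phases depending on $X$ and $X'$ separately. By Plancherel's theorem its operator norm is $(2\pi|\sin t\pm\sin(\Omega t)/M\Omega|)^{-1/2}$. Since $M>1$, this is at most $C|t|^{-1/2}$ for $|t|\le t_1(M,\Omega)$.

Majorize $1_I$ by a nonnegative Fejér function whose Fourier transform is $O(|I|)$ and supported in $|t|\le t_1/|I|$. Integrating over $t$ gives the first bound. To justify this step, first average the traces $\xi(X+y,X)$ over small $y$. This makes the trace bounded and preserves the norm estimate, and the averaging can then be removed.

The second bound follows in the same way from $|e^{-itH_x}(X,X)|=(2\pi|\sin t|)^{-1/2}$. ∎

Let $\operatorname{Im}z=\eta\ge1$ and $W=|L_0-z|$. Summing Lemma 1 over dyadic intervals gives

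$$
\|\tau W^{-b}\|\le C_b\,\eta^{1/4-b}\qquad(b>1/4). \tag{A4}
$$

Hence $|g|\|\tau W^{-1/2}\|^2\le1/2$ for $\eta\ge\eta_0=C(M,\Omega)(1+g^2)$. A Neumann series then inverts $L_0-g\tau^*\tau-z$ as a map from $D(W^{1/2})$ to its dual, and likewise at $\bar z$. Restricting $L_0-g\tau^*\tau$ to vectors with image in $L^2$ therefore gives a self-adjoint operator $L$. This is the pseudo-Friedrichs construction [13]. The resolvent $G=(L-z)^{-1}$ satisfies $\|W^{1/2}GW^{1/2}\|\le2$, so

$$
\|G\tau^*\|+\|\tau G\|\le C\eta^{-3/4},\qquad\|\tau G\tau^*\|\le C\eta^{-1/2}, \tag{A5}
$$

with $C=C(M,\Omega)$.

### 3. From resolvents to survival

From now on $z=-h+i\eta$. For any self-adjoint $B$,

$$
\|(e^{-i(B+h)t}-1)u\|\le(2+\eta t)\,\|u+i\eta(B-z)^{-1}u\|. \tag{A6}
$$

This follows from the spectral theorem and $\min(2,|\lambda|t)\le(2+\eta t)|\lambda|/|\lambda-i\eta|$.

Put $q_h=\varphi_h\chi_0$ and $y_h=gG\tau^*q_h$. Since $(L+h)e_h=-g\tau^*q_h$,

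$$
e_h+y_h=-i\eta\,Ge_h. \tag{A7}
$$

## Appendix B: Two-body estimates uniform in the hole index

For $\chi\in\{\chi_0,\chi_1\}$ define

$$
S_{mj}=\int\varphi_m\chi_j\varphi_h\chi\,dX,\qquad\lambda_{mj}=\Omega j-m+h,\qquad\nu_h=\sum_{m,j}S_{mj}^2\,\delta_{\lambda_{mj}}.
$$

Thus $\nu_h$ is the spectral measure of $\tau^*(\varphi_h\chi)$ for $L_0+h$.

**Lemma 2.** For all $\lambda\ge1$, $\nu_h([-\lambda,\lambda])\lesssim\lambda/k_h^2$.

*Proof.* Insert (A2) for $\varphi_m,\varphi_h,\chi_j$ and integrate by parts once. The Gaussian decay of $\chi$ absorbs all polynomial weights, so

$$
S_{mj}^2\lesssim\frac1{k_mk_h\kappa_j}\sum_{\pm,\pm}\frac1{(1+|\kappa_j\pm k_m\pm k_h|)^2}. \tag{B1}
$$

Consider a unit interval inside $[-h/2,h/2]$, centered at $\lambda_0$. For each $j$ at most two $m$ contribute. They satisfy $k_m\gtrsim k_h$ and $k_m=f(\kappa_j)+O(1)$, where

$$
f(\kappa)=(k_h^2-2\lambda_0+\kappa^2/M)^{1/2}.
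$$

The functions $\kappa\pm f(\kappa)$ have slope at least $1-M^{-1/2}>0$. The sum of $1/\kappa_j$ over any unit interval of $\kappa$ is bounded. Thus (B1) gives mass $O(k_h^{-2})$ per unit interval, which proves the claim for $\lambda\le h/2$.

For larger $\lambda$, Lemma 1 and (A1) give the bound $\lambda^{1/2}/k_h\lesssim\lambda/k_h^2$. ∎

It follows that $\|W^{-2/3}\tau^*(\varphi_{h'}\chi)\|\lesssim1/k_h$ for $|h'-h|\le1$. Write $G\tau^*=(1+gG\tau^*\tau)(L_0-z)^{-1}\tau^*$ and use (A4) with $b=1/3$ and (A5). This gives

$$
\|G\tau^*(\varphi_{h'}\chi)\|\lesssim1/k_h,\qquad\text{in particular }\|y_h\|\lesssim1/k_h. \tag{B2}
$$

**Lemma 3.** Let $A_h=1+H_I+|H_x-h|$. For a sufficiently large $\eta$, independent of $h$, the resolvent $G$ maps Schwartz functions into $D(A_0^{1/2})$, and $\|A_h^{1/2}y_h\|\lesssim1$.

*Proof.* Let $L_\epsilon$ be $L$ with the delta function replaced by a normalized Gaussian of width $\epsilon$. Its evolution preserves Schwartz space. The operators $Z\in\{x,X,p_x+P\}$ commute with the interaction, and $[L_0,Z]$ is affine in positions and momenta.

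Substitute $P=(p_x+P)-p_x$ in $-L_0$. The coefficient of $p_x^2$ becomes $(1-1/M)/2>0$, and the interaction form is at most $|g|\|v\|\|p_xv\|$ in modulus. For large $C_1$ we therefore have

$$
Q(v):=-\langle v,L_\epsilon v\rangle+C_1\Big(\|v\|^2+\sum_Z\|Zv\|^2\Big)\asymp\|A_0^{1/2}v\|^2, \tag{B3}
$$

uniformly in $\epsilon$, and also with $L$ in place of $L_\epsilon$.

Along $e^{-iL_\epsilon t}$ we have $|\dot Q|\le C_2Q$. For $\eta>C_2$ and Schwartz $\xi$, Gronwall's inequality shows that $v_\epsilon=(L_\epsilon-z)^{-1}\xi$ is bounded in $D(A_0^{1/2})$. Any weak limit $v$ solves $(L_0-z)v=\xi+g\tau^*\tau v$. Hence $v\in D(W^{1/2})$ and $v=G\xi$, which proves the first claim.

Weak convergence of these resolvents to a self-adjoint resolvent implies strong convergence, also of the adjoints. We may thus pass to the limit in the commutator identity for $v_\epsilon$, obtaining $Zv=G(Z\xi+[L_0,Z]v)$. Applied to (A7), this gives

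$$
Zy_h=gG\tau^*\tau Ze_h+G[L_0,Z]y_h .
$$

The function $\tau Ze_h$ is a combination of $\varphi_{h\pm1}\chi_0$, $\varphi_h\chi_0$ and $\varphi_h\chi_1$ with coefficients $O(k_h)$. By (B2),

$$
\|Zy_h\|\le C+C\eta^{-1}\|A_0^{1/2}y_h\|,
$$

with $C$ independent of $\eta$. Moreover $\langle y_h,Ly_h\rangle=z\|y_h\|^2+g\langle\tau y_h,q_h\rangle$ is bounded uniformly in $h$. Inserting both facts in (B3) gives $\|A_0^{1/2}y_h\|\lesssim1$ for large $\eta$. Finally, $A_h\le A_0+h$ and $h\|y_h\|^2\lesssim1$. ∎

## Appendix C: Elimination of the Fermi sea

Fix $\eta$ as in Lemma 3. We may assume that $K$ is large, since $n_h\le1$. Unless a range is displayed, sums run over $p\ge K$ and $m,n<K$, and $d=p-m$.

### 1. A bound on the interacting resolvent

Set $b_m^\dagger=c_m$ and

$$
a=\sum_p\varphi_p(X)c_p,\qquad b=\sum_m\varphi_m(X)b_m,\qquad\rho(X)=\sum_m\varphi_m(X)^2 .
$$

The interaction is $g(a^\dagger+b)(a+b^\dagger)$. Choose $E_N=K(K-1)/2+g\rho(0)-g^2\sigma_K$, where $\sigma_K=O(1)$ is the number in Lemma 5 below. Then

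$$
H':=H-E_N=H_0+g\big(\delta\rho+a^\dagger a-b^\dagger b+a^\dagger b^\dagger+ba\big)+g^2\sigma_K,
$$

with $\delta\rho=\rho(X)-\rho(0)$ and $H_0J=JL_0$. There is one more hole than there are particles above the sea, so

$$
\mathcal E:=H_0+K=H_I+\sum_p(p-K)c_p^\dagger c_p+\sum_m(K-m)b_m^\dagger b_m\ge0 .
$$

Lemma 1 gives $\rho\lesssim\sqrt K$. The ladder relations give $\rho'=-\sqrt{2K}\varphi_{K-1}\varphi_K=-\varphi_K\varphi_K'-X\varphi_K^2$. Integrating for $X^2\le K$, and using $\rho\lesssim\sqrt K$ elsewhere, we find

$$
|\delta\rho|\lesssim\langle X\rangle^2/\sqrt K. \tag{C1}
$$

With $D=(1+\mathcal E/K)^{1/2}$ we also have

$$
\|b\|+\|aD^{-1}\|\lesssim K^{1/4}. \tag{C2}
$$

For orbitals below $2K$ this follows from the anticommutation relations and Lemma 1. For the others, use Cauchy–Schwarz and $\sum_{p\ge2K}\varphi_p^2/(p-K)\lesssim K^{-1/2}$.

Let $R=(H'-z)^{-1}$, extended to the dual of the form domain.

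**Lemma 4.** If $\Phi$ contains at most five particles and holes in total, then

$$
\|Ra^\dagger\Phi\|\lesssim K^{1/8}\|\Phi\|,\qquad\|Rb^\dagger\Phi\|\lesssim K^{1/8}\|\Phi\|,
$$

whenever the vector on which $R$ acts has $N$ fermions.

*Proof.* By (C2), $\|D^{-1}(H'-H_0)D^{-1}\|\lesssim\sqrt K$. For a unit vector $\phi$, the vector $u=R^*\phi$ solves

$$
(H_0+h)u=\phi-i\eta u-(H'-H_0)u .
$$

Pairing with $u$ gives $\|Du\|^2\lesssim1+K^{-1/2}\|Du\|^2$, so $\|Du\|\lesssim1$. The equation then gives $\|D^{-1}(H_0+h)u\|\lesssim\sqrt K$. Hence

$$
\|\zeta(H_0+h)u\|\lesssim1,\qquad\zeta(\lambda)=1+\frac{|\lambda|}{\sqrt{K+|\lambda|}}.
$$

In a sector with a bounded number of excitations, $a$ and $b$ are bounded multiples of the trace $\tau$ between the impurity and one particle or hole. The other excitations only shift the energy, and Lemma 1 is uniform under such shifts. For the component $u'$ of $u$ in that sector,

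$$
\|au'\|+\|bu'\|\lesssim\sum_{\lambda=1,2,4,\dots}\frac{\lambda^{1/4}}{\zeta(\lambda)}\lesssim K^{1/8}.
$$

The claim follows by duality. ∎

### 2. Dressing by one particle–hole pair

We use a one-pair correction of the kind familiar from the Chevy ansatz [14]. With $f_{pm}=\varphi_p(X)\varphi_m(X)$, define

$$
Tv=\sum_{p,m,n}c_p^\dagger b_m^\dagger b_n^\dagger|F\rangle\otimes T_{pmn},\qquad T_{pmn}=(d+H_I)^{-1}f_{pm}v_n .
$$

Then $\|Tv\|^2\le2\sum\|T_{pmn}\|^2$, and direct computation gives

$$
(H_0-z)Tv=a^\dagger b^\dagger Jv-T(H_x+z)v, \tag{C3}
$$

$$
baTv=J\Sigma v-\sum_mb_m^\dagger|F\rangle\otimes\sum_{n,p}\varphi_n\varphi_pT_{pmn},\qquad\Sigma=\sum_{p,m}f_{pm}(d+H_I)^{-1}f_{pm}. \tag{C4}
$$

Put $\Lambda=K^{7/8}$ and $\Theta=(1+X^2/\Lambda)^4$. The Hermite bounds give $\varphi_i^2\lesssim\Theta/k_i$ for $i\ge K/2$. The ladder relations give $\|\Theta^2v\|\lesssim\|v\|$ on the spectral subspace $H_I\le\Lambda$.

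Splitting at $m=K/2$ and $p=2K$ shows that

$$
\sum_{p,m}\frac{d^{-\gamma}}{k_pk_m}\lesssim1,\ K^{-1/2},\ \frac{\ln K}K\quad\text{for }\gamma=1,\ \tfrac32,\ 2,\qquad\sum_{p,m}\frac{d^{-1}}{k_pk_m^2}\lesssim\frac{\ln K}{\sqrt K}. \tag{C5}
$$

Using (C5) for $m\ge K/2$ and Lemma 1 for $m<K/2$, we obtain

$$
\sum f_{pm}^2/d\lesssim\Theta^2,\qquad\sum f_{pm}^2/d^2\lesssim\Theta^2\ln K/K. \tag{C6}
$$

Weights can be moved through the impurity resolvent. If $\vartheta>0$ and $|\vartheta'|\le\vartheta$, then

$$
\|\vartheta(d+H_I)^{-1}\vartheta^{-1}\|\le2/d. \tag{C7}
$$

Indeed, $\operatorname{Re}\langle\vartheta^2u,(d+H_I)u\rangle\ge d\|\vartheta u\|^2-\|\vartheta'u\|^2/2M$. This applies to $\Theta$ and $\langle X\rangle$.

Now let $v$ lie in the subspace $A_h\le\Lambda$. On the component $T_{pmn}$ we have $\mathcal E\le d+H_I+K$. Equations (C6) and (C7) therefore give

$$
\|\Theta Tv\|+\|DTv\|\lesssim(\ln K/K)^{1/2}\|v\|. \tag{C8}
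$$

For the exchange term in (C4), apply Cauchy–Schwarz with weights $p(1+|n-h|)$. Lemma 1 gives $\sum_p\varphi_p^2/p\lesssim K^{-1/2}$ and $\sum_n\varphi_n^2/(1+|n-h|)\lesssim1$. Together with $p\le K+d$ and (C6), this yields

$$
\|baTv-J\Sigma v\|\lesssim K^{-1/4}\sqrt{\ln K}\,\|A_h^{1/2}v\|. \tag{C9}
$$

### 3. The self-energy is asymptotically constant

**Lemma 5.** There are real numbers $\sigma_K=O(1)$ such that, on the subspace $H_I\le\Lambda$,

$$
\|(\Sigma-\sigma_K)v\|\lesssim K^{-1/8}\ln K\,\|(1+H_I)^{1/2}v\|.
$$

*Proof.* By (C7), Cauchy–Schwarz and (C6),

$$
|\langle u,\Sigma v\rangle|\le\sum\frac2d\|f_{pm}\Theta^{-1}u\|\,\|f_{pm}\Theta v\|\lesssim\|u\|\,\|\Theta^2v\|.
$$

Thus $\Sigma$ is uniformly bounded on this subspace. It suffices to prove

$$
\|(\Sigma-\sigma_K)v\|\lesssim K^{-1/2}\ln K\,\|(1+H_I)^2v\|, \tag{C10}
$$

because splitting $v$ at $H_I=K^{1/4}$ then gives the lemma. We make three replacements.

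First, set the amplitudes $\mathsf a$ in (A2) equal to one, which turns $f_{pm}$ into $\tilde f_{pm}$. Treating $X^2\le m$ and $X^2>m$ separately gives

$$
|f_{pm}|\lesssim\frac{\langle X\rangle}{\sqrt{k_pk_m}},\qquad|f_{pm}-\tilde f_{pm}|\lesssim\frac{\langle X\rangle^3}{k_m\sqrt{k_pk_m}}.
$$

By (C5) and (C7), replacing both factors in $\Sigma$ costs $O(K^{-1/2}\ln K)\|\langle X\rangle^4v\|$.

Second, $\tilde f_{pm}$ is a sum of four plane waves with wave numbers $q=\alpha k_p+\beta k_m$, where $\alpha,\beta=\pm1$. Put $d_q=d+q^2/2M$. Then

$$
(d+H_I)e^{iqX}=e^{iqX}(d_q+qP/M+H_I).
$$

Replacing $(d+H_I)^{-1}e^{iqX}v$ by $e^{iqX}v/d_q$ thus has an error of at most a constant times $\|(1+H_I)v\|$ times $(1+|q|)/(d\,d_q)\lesssim d^{-3/2}$. By (C5) the total cost is $O(K^{-1/2})\|(1+H_I)v\|$.

What remains is multiplication by

$$
\sum_{p,m,\alpha,\beta}\frac{[1+(-1)^pe^{2i\alpha k_pX}]\,[1+(-1)^me^{2i\beta k_mX}]}{4\pi^2k_pk_m\,d_q}.
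$$

Define $\sigma_K$ as this sum with the numerator replaced by one. It is bounded by (C5).

Third, drop the other terms, each of which alternates in $p$ or $m$. Without its alternating sign, a summand has logarithmic derivative $O(\langle X\rangle/k_m+1/d)$ in either index. Pairing consecutive terms and using (C5) bounds their sum by $C\langle X\rangle K^{-1/2}\ln K$. A possible unpaired term with $m=0$ contributes $O(K^{-1/2})$. This proves (C10). ∎

### 4. Comparison of the resolvents

**Lemma 6.** Let $h\le K/2$, $v\in D(A_0^{1/2})$ and $(L-z)v=\xi$. With $\varepsilon_K=K^{-1/16}\sqrt{\ln K}$,

$$
\|RJ\xi-Jv\|\lesssim\varepsilon_K\big(\|A_h^{1/2}v\|+\|\langle X\rangle\xi\|\big).
$$

*Proof.* Normalize the bracket to one. Multiply $v$ by $\theta(X/K^{1/4})$, where $\theta$ is smooth, compactly supported and equal to one near zero. This cutoff commutes with the contact interaction. It changes $v$ and $(L-z)v$ by $O(K^{-1/4})$ in norm and keeps $\|A_h^{1/2}v\|$ bounded. We may therefore assume $\|\langle X\rangle^2v\|\lesssim K^{1/4}$.

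Split $v=v_<+v_>$ at $A_h=\Lambda$, and put $u=Jv-gTv_<$ and $\Pi=\sum_{m<K}\Pi_m$. We have $J\tau^*q=b^\dagger(|F\rangle\otimes q)$ and $bJv=|F\rangle\otimes\tau\Pi v$. With (C3), these identities give $(H'-z)u=J\xi+\sum_{i=1}^6r_i$, where

$$
\begin{aligned}
r_1&=gJ\tau^*\tau(1-\Pi)v, &\|Rr_1\|&\lesssim K^{-1/8},\\
r_2&=g\,\delta\rho\,u, &\|Rr_2\|&\lesssim K^{-1/8}\sqrt{\ln K},\\
r_3&=g\,a^\dagger b^\dagger Jv_>, &\|Rr_3\|&\lesssim K^{3/8}\Lambda^{-1/2},\\
r_4&=gT(H_x+z-g^2\sigma_K)v_<, &\|Rr_4\|&\lesssim(\Lambda\ln K/K)^{1/2},\\
r_5&=-g^2(a^\dagger a+a^\dagger b^\dagger-b^\dagger b)Tv_<,\quad &\|Rr_5\|&\lesssim K^{-1/8}\sqrt{\ln K},\\
r_6&=g^2(\sigma_KJv-baTv_<), &\|Rr_6\|&\lesssim K^{-1/8}\ln K .
\end{aligned}
$$

The bounds are obtained as follows.

1. Use Lemma 4 and $\|\tau(1-\Pi)v\|^2\lesssim\sup_X\sum_p\varphi_p^2/(p-h)\lesssim K^{-1/2}$.
2. Use (C1) on $Jv$. On $Tv_<$ use $|\delta\rho|\lesssim K^{3/8}\Theta$ and (C8).
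3. Use Lemma 4, (C2) and $\|v_>\|\lesssim\Lambda^{-1/2}$.
4. Use (C8) and $\|(H_x-h)v_<\|\lesssim\Lambda^{1/2}$.
5. Apply Lemma 4 to the left operator of each product, and (C2) and (C8) to the rest.
6. Use (C9), Lemma 5 and the bound on $v_>$.

All six bounds are $O(\varepsilon_K)$, and so is $\|u-Jv\|$. Applying $R$ proves the lemma. ∎

### 5. Proof of Theorem 1

For $h\le K/2$, apply Lemma 6 to $v=e_h+y_h$ and $\xi=-i\eta e_h$. Lemma 3 and (B2) give

$$
\|Je_h+i\eta RJe_h\|\lesssim k_h^{-1}+\varepsilon_K. \tag{C11}
$$

For any $h\le N$ we can also repeat the calculation in Lemma 6 with $v=v_<=e_h$, without a cutoff. Then $r_1=r_3=0$ and $\|r_4\|\lesssim(\ln K/K)^{1/2}$. Now $(L-z)e_h=-i\eta e_h-g\tau^*q_h$, and Lemma 4 gives $\|RJ\tau^*q_h\|\lesssim K^{1/8}k_h^{-1/2}$. Thus

$$
\|Je_h+i\eta RJe_h\|\lesssim K^{-1/8}\ln K+K^{1/8}k_h^{-1/2}. \tag{C12}
$$

In particular, (C11) holds for all $h\le N$. Since $c_hJe_h=0$, we have $n_h(t)\le\|(e^{-i(H'+h)t}-1)Je_h\|^2$. Equations (A6), (C11) and (C12) now prove part (b).

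For part (a), take $z=i\eta$. Lemmas 3 and 6 give $\|(RJ-JG)\xi\|\to0$ for Schwartz $\xi$, and hence for all $\xi$ by uniform boundedness. As in the Trotter–Kato theorem [13], differentiation gives

$$
RJGe^{-iLt}-e^{-iH't}RJG=i\int_0^te^{-iH'(t-t')}(JG-RJ)e^{-iLt'}dt' .
$$

On any fixed vector the right side tends to zero by dominated convergence, uniformly for $t\le t_0$. Replacing $RJ$ by $JG$ on the left shows that $Je^{-iLt}-e^{-iH't}J\to0$ on the dense range of $G^2$, and so on every vector. This proves (3) for each fixed $h$.

For $h\ge h_1$, Eqs. (A6), (A7), (B2) and (C11) place both states in (3) within $C(1+t_0)(h_1^{-1/2}+\varepsilon_K)$ of $e^{iht}Je_h$. Letting $N\to\infty$ and then $h_1\to\infty$ gives uniformity in $h$.

Finally, $n_h\to n_h^\infty$ because $c_h^\dagger c_hJ=J(1-\Pi_h)$ and $J^*J=\Pi\to1$ strongly. ∎

## Appendix D: Derivation of the refilling laws

### 1. Proof of Theorem 2

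Equations (A5)–(A7) give $n_h^\infty(t)\le C(2+\eta t)^2g^2w_h\eta^{-3/2}$ for all $\eta\ge\eta_0$. The choice $\eta=\eta_0+1/t$ proves (5).

For the asymptotics, use Duhamel's formula to write $e^{-i(L+h)t}e_h=e_h+u_1(t)+u_2(t)$, with

$$
u_1(t)=g\,\frac{1-e^{-i(L_0+h)t}}{L_0+h}\,\tau^*q_h,\qquad u_2(t)=ig\int_0^te^{-i(L+h)(t-t')}\tau^*\tau u_1(t')\,dt' .
$$

By (A5), the first bound of Lemma 1 also holds for $L$ when $|I|\ge\eta_0$. Hence $\|\tau|L-E-i\eta|^{-1/3}\|^2\lesssim\eta^{-1/6}$ for all real $E$ and $\eta\ge\eta_0$. Plancherel's theorem gives

$$
\int_0^\infty e^{-2\eta t}\|\tau e^{\pm iLt}u\|^2dt\lesssim\eta^{-1/6}\int\big\||L-E-i\eta|^{-2/3}u\big\|^2dE\lesssim\eta^{-1/2}\|u\|^2 .
$$

By duality, again with $\eta=\eta_0+1/t$, we obtain on bounded time intervals and uniformly in $h$

$$
\|u_2(t)\|\lesssim t^{3/4}\sup_{t'\le t}\|\tau u_1(t')\|. \tag{D1}
$$

Lemma 1 gives $\|\tau u_1(t)\|\lesssim\sum_{\lambda=1,2,4,\dots}\lambda^{1/2}\min(t,1/\lambda)\lesssim\sqrt t$. Thus $\|u_2\|=O(t^{5/4})$. Also $\|\Pi_hu_1\|=O(t)$, because $\Pi_h\tau^*q_h\in L^2$.

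As $t\to0^\pm$, the kernel (A3) for $L_0$ has prefactor $\sim\sqrt M/(2\pi|t|)$ and $\beta\sim(M-1)/t$. The omitted phases tend to one. The Fresnel integral therefore gives

$$
|t|^{1/2}\langle q_h,\tau e^{-i(L_0+h)t}\tau^*q_h\rangle\to\sqrt{\mu/2\pi}\;e^{\pm i\pi/4}\,w_h .
$$

Writing $u_1$ as a time integral, we conclude that

$$
\|u_1(t)\|^2\sim g^2w_h\sqrt{\frac\mu{4\pi}}\int_0^t\!\!\int_0^t\frac{dt'\,dt''}{|t'-t''|^{1/2}}=\frac43\sqrt{\frac\mu\pi}\,g^2w_h\,t^{3/2}.
$$

Both $u_2$ and $\Pi_hu_1$ are $o(t^{3/4})$, which proves (6). ∎

### 2. Proof of Theorem 3

Fix $t$, write $k=k_h$, and take $\chi=\chi_0$ in $S_{mj}$. For $t'\le t$ the coefficients of $u_1(t')$ are $O(|S_{mj}|/(1+|\lambda_{mj}|))$. Thus $\|u_1\|\lesssim1/k$ by Lemma 2.

*Reduction to two families.* Fix a large $B$. By Lemmas 1 and 2, dropping the terms with $|\lambda_{mj}|>B$ changes $u_1$ and $\tau u_1$ by $O(B^{-1/4}/k)$.

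In the remaining terms, $k_m=f(\kappa_j)+O(B/k)$ with $f(\kappa)=(k^2+\kappa^2/M)^{1/2}$. On $\kappa\ge0$, the functions $\kappa\pm f\pm k$ vanish only at $\kappa=0$ and $\kappa=2\mu k$. By (B1), the terms with $\kappa_j$ farther than $B^3$ from both points have $\nu_h$-mass $O(B^{-2}k^{-2})$. They can be dropped within the same error.

This leaves a *transmitted* family, $\kappa_j\le B^3$, and a *reflected* family, $|\kappa_j-2\mu k|\le B^3$. Below we let $h\to\infty$ first and then $B\to\infty$.

*Rescattering is negligible.* In the coordinates $r=x-X$ and $Y=(MX-x)/(M-1)$,

$$
L_0=\frac{\partial_r^2}{2\mu}-\frac{\partial_Y^2}{2(M-1)}+U(r,Y),
$$

with a quadratic polynomial $U$. Since $M\Omega^2>1$, the function $U(0,Y)$ is bounded below.

Let $u$ be the retained part of $u_1(t')$. It is a finite sum with $m,j\lesssim k^2$, and $\|(L_0+h)u\|\le B\|u\|$. We use a multiplier identity of Morawetz type [15]. The function

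$$
\mathcal I(r)=\int\Big[\frac{|\partial_ru|^2}{2\mu}+\frac{|\partial_Yu|^2}{2(M-1)}+(U+h)|u|^2\Big]dY
$$

vanishes at infinity and satisfies

$$
\mathcal I'(r)=\int\big[2\operatorname{Re}\,\partial_r\bar u\,(L_0+h)u+(\partial_rU)|u|^2\big]dY .
$$

Hence $(h-C)\|\tau u\|^2\le\mathcal I(0)\lesssim Bk\|u\|^2$. It follows that $\sup_{t'\le t}\|\tau u_1(t')\|=o(1/k)$, and (D1) gives $\|u_2\|=o(1/k)$. Therefore

$$
n_h^\infty(t)=g^2\sum_{m\ne h,\ j}S_{mj}^2F_t(\lambda_{mj})+o(k^{-2}),\qquad F_t(\lambda)=\frac{4\sin^2(\lambda t/2)}{\lambda^2}. \tag{D2}
$$

*Transmission.* Here $j$ and $m-h$ are bounded, and (A2) gives $\pi kS_{mj}\to\delta_{j0}\cos[(m-h)\pi/2]$. The contribution to the sum in (D2) is, to leading order,

$$
\frac1{\pi^2k^2}\sum_{l\ne0}\frac{\sin^2lt}{l^2}=\frac{\{s\}(1-\{s\})}{k^2}. \tag{D3}
$$

*Reflection.* Put $\Delta_j=(\kappa_j-2\mu k)(M-1)/(M+1)$. Expanding $f$ about $2\mu k$ gives

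$$
\kappa_j-k_m-k=\Delta_j+O(1/k),\qquad k_m+k=2\mu k+\frac{2\Delta_j}{M-1}+O(1/k).
$$

The spacing of the $\Delta_j$ is $\delta\sim M\Omega k/(k_m\kappa_j)$, which is of order $1/k$. When (A2) is inserted into $S_{mj}$, only the wave numbers $\pm(\kappa_j-k_m-k)$ contribute at leading order. The Gaussian integral yields

$$
S_{mj}^2=\frac{\delta}{2\pi^2k^2}\,\mathcal G(\Delta_j)\big[1+(-1)^{m+h+j}\cos\theta_j\big]+o(k^{-3}),\qquad\theta_j=4\mu kx_s+\frac{4x_s\Delta_j}{M-1}.
$$

Here $\mathcal G$ is the momentum density of $\chi_0$, a centered Gaussian of variance $M\Omega/2$.

The sum over $m$ can be extended to $\mathbb Z$ at a total cost $O(B^{-1}k^{-2})$. Since $F_t(\lambda)=\int(t-|t'|)_+e^{i\lambda t'}dt'$, Poisson summation gives

$$
\sum_{m\in\mathbb Z}F_t(\lambda_{mj})\big[1+(-1)^{m+h+j}\cos\theta_j\big]=2\pi^2\sum_{l\in\mathbb Z}(s-|l|)_+\,e^{i\pi l(1+\Omega)j}\,C_{lj},
$$

where $C_{lj}=1$ for even $l$ and $C_{lj}=\cos\theta_j$ for odd $l$. Only finitely many $l$ occur.

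If $l(1+\Omega)\notin2\mathbb Z$, summation by parts shows that the sum over $j$ with weight $\delta\,\mathcal G(\Delta_j)$ tends to zero. Otherwise it is a Riemann sum for the Gaussian average of $C_{lj}$, which equals $\gamma_l$. Reflection thus contributes $k^{-2}\sum_l\gamma_l(s-|l|)_+$, summed over these resonant $l$. Adding (D3) and using $k^2\sim2h$ proves (7). ∎
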